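\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hearing the sum and the product of the weights]{Hearing the sum and
the product of the weights of a weighted projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much do the spectra on functions and on $1$-forms reveal about a weighted
projective plane with a K\"ahler metric? A theorem of Abreu, Dryden, Freitas
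and Godinho asserts that they determine the three weights. We give a short
argument that recovers the sum and the product of the weights, and so proves
the assertion for a set of weights of density one. We do not prove it for all
weights. The original proof uses an incorrect singular term in the heat trace
on $1$-forms, and we show that no argument using heat invariants alone can
replace it: $\C P^2(2,57,65)$ and $\C P^2(3,26,95)$ carry K\"ahler metrics
whose heat expansions agree to all orders.
\end{abstract}

\keywords{Laplace spectrum, heat invariants, K\"ahler orbifolds}
\maketitle

\section{Introduction}

An orbifold is modeled locally on quotients of Euclidean space by finite
groups, and a basic inverse problem is to read the orders of these groups from
the Laplace spectrum. We study this problem for the weighted projective planes
$\C P^2(N_1,N_2,N_3)$. Throughout, the weights are pairwise coprime, so that
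the singularities are isolated, and ``K\"ahler'' refers to the standard complex
structure.

The usual tool is the short-time expansion of the heat trace. The contribution
of a fixed point to this expansion was described by Donnelly \cite{Do} for
functions and by Donnelly and Patodi \cite{DP} for forms. Their results were
extended to all closed orbifolds in \cite{DGGW} and \cite{G1}. In general the
spectrum does not determine the largest isotropy order \cite{RSW}. For
weighted projective planes with the particular metric induced by the round
sphere, Guillemin, Uribe and Wang \cite{GUW} recover the weights from the wave
trace. For arbitrary K\"ahler metrics, Abreu, Dryden, Freitas and Godinho
\cite[Theorem 1]{ADFG} state the following.
\begin{quote}
$(*)$ \emph{If two weighted projective planes with K\"ahler metrics have the
same spectra on $0$-forms and on $1$-forms, then they have the same weights up
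to order.}
\end{quote}
We know of no proof of $(*)$ other than theirs, and theirs has a gap. It takes
the contribution of a singular point on $1$-forms to be four times the
contribution on functions, whereas the correct factor is the trace of each
isotropy element (see Remark~\ref{rem:gap}). Once this is corrected, the Euler
characteristic, from which the weights were to be recovered, cancels from the
calculation. The sum of the weights appears in its place.

Call a triple of weights \emph{solitary} if, up to order, it is the only
pairwise coprime triple with its sum and its product. We prove
(see \S\ref{sec:hear})

\begin{mainthm}\label{thm:1}
For every K\"ahler metric on $\C P^2(N_1,N_2,N_3)$, the spectra on $0$- and
$1$-forms determine $N_1+N_2+N_3$ and $N_1N_2N_3$. Hence $(*)$ holds whenever
one of the two planes has solitary weights. The weights are solitary
\begin{enumerate}
\item[(a)] if the largest one is a prime power;
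\item[(b)] if their product has at most three distinct prime factors;
\item[(c)] for all but $O(X^{8/3}\log^7X)$ of the triples with entries at
most $X$.
\end{enumerate}
\end{mainthm}

\noindent Pairwise coprime triples have positive density among all triples
\cite{To}, so (c) proves $(*)$ for almost all weights. This falls short of
$(*)$ itself, because not every triple is solitary: $(2,57,65)$ and
$(3,26,95)$ both have sum $124$ and product $7410$. Our second result
(see \S\ref{sec:limit}) shows that the heat invariants cannot close this gap.

\begin{mainthm}\label{thm:2}
There are K\"ahler metrics on $\C P^2(2,57,65)$ and $\C P^2(3,26,95)$ whose
heat traces on $0$-forms have the same asymptotic expansion as $t\to0^+$, to
all orders, and likewise on $1$-forms.
\end{mainthm}

\noindent We do not claim that these metrics are isospectral. Thus $(*)$ is
neither proved nor refuted here for weights that are not solitary.

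Two ideas in the proof of Theorem~\ref{thm:1} come from \cite{ADFG}: to hear
$\int c_1^2$ from the first two heat invariants, and to subtract the constant
term on $1$-forms from four times the constant term on functions. The rest of
the argument is shorter. The Euler sequence replaces equivariant localization,
no decomposition of the curvature tensor is needed, and the only trigonometric
sum is $\sum\csc^2(\pi j/N)$. The proof of Theorem~\ref{thm:2} adapts
Borel's construction of a function with prescribed Taylor series. That heat
expansions can miss differences between orbifolds was observed for orbifold
lens spaces by Bari and Hunsicker \cite{BH}.

Section~\ref{sec:prelim} fixes notation, \S\ref{sec:top} computes the
characteristic numbers, and \S\ref{sec:heat} states the heat expansion.
Theorem~\ref{thm:1} is proved in \S\ref{sec:hear} and Theorem~\ref{thm:2} in
\S\ref{sec:limit}. No result of \cite{ADFG} is used, and our comments on that
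paper refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted projective planes}
The orbifold $M=\C P^2(N_1,N_2,N_3)$ is the quotient of $\C^3\setminus\{0\}$
by the action
$\lambda\cdot z=(\lambda^{N_1}z_1,\lambda^{N_2}z_2,\lambda^{N_3}z_3)$ of
$\C^*$. Only the three coordinate points can be singular. At the $i$-th of
them the isotropy group consists of the maps
\begin{equation}\label{eq:iso}
\gamma=\diag(\zeta^{N_j},\zeta^{N_l}),\qquad \zeta^{N_i}=1,\qquad
\{i,j,l\}=\{1,2,3\}.
\end{equation}
The character $\lambda\mapsto\lambda^m$ defines a line orbi-bundle $\cO(m)$.
We write
\[
p=N_1+N_2+N_3,\qquad s=N_1N_2N_3,\qquad
\chi=\frac1{N_1}+\frac1{N_2}+\frac1{N_3}.
\]

\subsection{Curvature}
Let $\omega$ be a K\"ahler form on $M$, with volume form $\mu=\omega^2/2$,
curvature tensor $R$, Ricci tensor $\Ric$ and scalar curvature $\tau$. Norms
are full contractions, for instance $|R|^2=R_{ijkl}R^{ijkl}$. Put
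\[
\cE=|R|^2-4|\Ric|^2+\tau^2,\qquad \cF=\tau^2-2|\Ric|^2 .
\]
The Chern forms satisfy the pointwise identities
\begin{equation}\label{eq:CW}
\tau\,\mu=4\pi\,c_1\wedge\omega,\qquad
\cF\,\mu=16\pi^2\,c_1^2,\qquad
\cE\,\mu=32\pi^2\,c_2 .
\end{equation}
The last is the Chern--Gauss--Bonnet integrand \cite{Be}. For the first two,
let $\kappa_1,\kappa_2$ be the eigenvalues of the Ricci form $\rho=2\pi c_1$.
Then $\rho\wedge\omega=(\kappa_1+\kappa_2)\mu$ and
$\rho^2=2\kappa_1\kappa_2\,\mu$, while $\tau=2(\kappa_1+\kappa_2)$ and
$\cF=8\kappa_1\kappa_2$.

\section{Characteristic numbers}\label{sec:top}

The following computation is standard. Let $\alpha=c_1(\cO(1))$. The map
\[
\C P^2\to M,\qquad [w_1:w_2:w_3]\mapsto[w_1^{N_1}:w_2^{N_2}:w_3^{N_3}],
\]
pulls $\cO(1)$ back to the hyperplane bundle. It presents the underlying space
of $M$ as the quotient of $\C P^2$ by the effective diagonal action of
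$\Z_{N_1}\times\Z_{N_2}\times\Z_{N_3}$, so it has degree $s$. Hence
$H^2(M;\R)=\R\alpha$ and $\int_M\alpha^2=1/s$, and $[\omega]=\kappa\alpha$ for
some $\kappa>0$.

The tangent bundle of $\C^3\setminus\{0\}$ descends to
$\bigoplus_i\cO(N_i)$. Dividing by the trivial line tangent to the orbits gives
$TM$, so $c(TM)=\prod_i(1+N_i\alpha)$. By \eqref{eq:CW},
\begin{equation}\label{eq:top}
\vol(M)=\frac{\kappa^2}{2s},\quad
\int_M\tau\,\mu=\frac{4\pi\kappa p}{s},\quad
\int_M\cF\,\mu=\frac{16\pi^2p^2}{s},\quad
\int_M\cE\,\mu=32\pi^2\chi .
\end{equation}

\section{Heat invariants}\label{sec:heat}

Let $\Delta_q$ be the Hodge Laplacian on $q$-forms and
$Z_q(t)=\tr e^{-t\Delta_q}$. We use the following special case of the
expansions in \cite{DGGW} (for $q=0$) and \cite[Theorem 3.15]{G1} (for $q=1$;
see also the summary in \cite[\S2]{G2}).

\begin{proposition}\label{prop:heat}
On a closed Riemannian $4$-orbifold $M$ with isolated singular points $x$ and
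isotropy groups $\Gamma_x$, we have $Z_q(t)\sim\sum_{k\ge-2}h^q_k\,t^k$ as
$t\to0^+$, where
\begin{equation}\label{eq:heat}
h^q_k=\frac1{16\pi^2}\int_Mu^q_{k+2}\,\mu
+\sum_x\frac1{|\Gamma_x|}\sum_{1\ne\gamma\in\Gamma_x}b^q_k(\gamma).
\end{equation}
Here the $u^q_j$ are the local heat invariants of manifolds, $b^q_k=0$ for
$k<0$, and, with $\gamma$ acting on $\R^4$,
\begin{equation}\label{eq:b0}
b^0_0(\gamma)=\frac1{|\det(I-\gamma)|},\qquad
b^1_0(\gamma)=\frac{\tr\gamma}{|\det(I-\gamma)|}.
\end{equation}
\end{proposition}

Up to divergences, the first local invariants are \cite{Pa,Gi}
\begin{align*}
u^0_0&=1,& u^0_1&=\tfrac16\tau,&
360\,u^0_2&=2|R|^2-2|\Ric|^2+5\tau^2,\\
u^1_0&=4,& u^1_1&=-\tfrac13\tau,&
360\,u^1_2&=-22|R|^2+172|\Ric|^2-40\tau^2.
\end{align*}
In terms of $\cE$ and $\cF$ this gives
\begin{equation}\label{eq:u2}
4u^0_2-u^1_2=\tfrac1{12}(\cE+\cF),\qquad 360\,u^0_2=2\cE-3\cF+6\tau^2 .
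\end{equation}
For $\gamma=\diag(\gamma_1,\gamma_2)\in U(2)$ we set
$\sigma_j=|1-\gamma_j|^2$. The real determinant and trace are then
\begin{equation}\label{eq:sigma}
\det(I-\gamma)=\sigma_1\sigma_2,\qquad \tr\gamma=4-\sigma_1-\sigma_2 .
\end{equation}

\section{Hearing the weights}\label{sec:hear}

\subsection{Proof of Theorem \ref{thm:1}: the sum and the product}
By \eqref{eq:top} and \eqref{eq:heat}, $h^0_{-2}=\kappa^2/(32\pi^2s)$ and
$h^0_{-1}=\kappa p/(24\pi s)$. Therefore
\begin{equation}\label{eq:first}
\frac{18\,(h^0_{-1})^2}{h^0_{-2}}=\frac{p^2}{s}.
\end{equation}

Now consider $4h^0_0-h^1_0$. By \eqref{eq:u2} and \eqref{eq:top}, the
integrals contribute $\chi/6+p^2/(12s)$. By \eqref{eq:b0} and
\eqref{eq:sigma},
\[
4b^0_0(\gamma)-b^1_0(\gamma)=\frac1{\sigma_1}+\frac1{\sigma_2}.
\]
The weights are pairwise coprime, so as $\gamma\neq1$ runs through the group
\eqref{eq:iso}, each of its two eigenvalues runs once through the nontrivial
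$N_i$-th roots of unity. By the classical identity
$\sum_{j=1}^{N-1}\csc^2(\pi j/N)=(N^2-1)/3$, the $i$-th coordinate point
contributes
\[
\frac2{N_i}\sum_{j=1}^{N_i-1}\frac1{4\sin^2(\pi j/N_i)}
=\frac16\Bigl(N_i-\frac1{N_i}\Bigr).
\]
The three points together give $(p-\chi)/6$. Thus $\chi$ cancels, and
\begin{equation}\label{eq:second}
4h^0_0-h^1_0=\frac p6+\frac{p^2}{12s}.
\end{equation}
Equations \eqref{eq:first} and \eqref{eq:second} determine $p$, and then $s$.
\qed

\begin{remark}\label{rem:gap}
In \cite[\S5]{ADFG} the factor $\tr\gamma$ in \eqref{eq:b0} is replaced by
the rank $4$. The singular terms then drop out of $4h^0_0-h^1_0$, and one
appears to hear $\chi$. The flat orbifold $T^4/\{\pm1\}$ shows that the rank
is the wrong factor. If $\Theta$ is the heat trace of the torus on functions,
then $Z_0=(\Theta+1)/2$. Invariant $1$-forms have odd coefficients, so
$Z_1=4(\Theta-1)/2$. Hence $4Z_0-Z_1=4$ identically. Formula \eqref{eq:b0}
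gives $16\cdot\frac12\cdot\frac{8}{16}=4$, whereas the rank gives $0$.
\end{remark}

\begin{remark}
If $\chi$ is given, the weights are the roots of $x^3-px^2+\chi sx-s$. The
result of \cite[\S6.2]{ADFG} that $\chi$ and the spectrum on functions
determine the weights is not affected by Remark~\ref{rem:gap}: the
denominator of $\chi$ in lowest terms is $s$, and \eqref{eq:first} then gives
$p$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:1}: solitary triples}
Suppose that $(N_i)$ and $(N'_j)$ are pairwise coprime triples with the same
sum and product, and are not permutations of each other. They have no entry in
common, since two numbers are determined by their sum and product
(cf.\ \cite[Lemma 2.1]{SE}).

(a) Let $N_1\le N_2\le N_3$ with $N_3$ a prime power. Then $N_3$ divides one
of the $N'_j$, say $N'_3$. Since $N_3\ne N'_3<p\le3N_3$, we have $N'_3=2N_3$.
It follows that
\[
N'_1+N'_2=N_1+N_2-N_3\le N_1,\qquad 4N'_1N'_2=2N_1N_2\ge2N_1^2 .
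\]
This contradicts $(N'_1+N'_2)^2\ge4N'_1N'_2$.

(b) One of the two triples does not contain $1$. If $s$ has at most three
distinct prime factors, that triple consists of prime powers, which
contradicts (a).

(c) We use a $3\times3$ array of common factors, a familiar device for
equations of this kind (cf.\ \cite{VW}). Let $a_{ij}=\gcd(N_i,N'_j)$, so that
$N_i=\prod_ja_{ij}$ and $N'_j=\prod_ia_{ij}$. After reordering both triples we
may assume that $a_{11}$ is the largest entry. If all $N_i\le X$, the other
eight entries have product at most $s^{8/9}\le Y:=X^{8/3}$. There are at most
$Y(1+\log Y)^7$ choices for them. They determine $a_{11}$, because
\[
a_{11}(a_{12}a_{13}-a_{21}a_{31})=N_1-N'_1=N'_2+N'_3-N_2-N_3
\]
is nonzero and the right side does not involve $a_{11}$. \qed

\section{What the heat invariants cannot hear}\label{sec:limit}

We need two standard facts about the terms of \eqref{eq:heat}; see
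\cite{Gi} for the first and \cite{Do,DP,G1} for the second.
\begin{enumerate}
\item[(F1)] In local coordinates, the density $u^q_{k+2}\,\mu$ is a sum of
monomials of total order $2k+4$ in the derivatives of the metric, with
coefficients that are smooth functions of the metric.
\item[(F2)] The series $B^q=\sum_kb^q_k(\gamma)t^k$ is the contribution of an
isolated fixed point of an isometry $\gamma$ to the expansion of
$\tr(\gamma^*e^{-t\Delta_q})$ on a closed manifold. In coordinates where
$\gamma$ is linear and $g_{ij}(0)=\delta_{ij}$, the coefficient $b^q_k(\gamma)$
is a polynomial in the derivatives of the metric at $0$, homogeneous of total
order $2k$.
\end{enumerate}

\subsection{Varying the metric at a singular point}
For $k=1$ and $k=2$, the surface coefficient computed in the next proof agrees
with the formulas of Donnelly \cite{Do} and Schueth \cite{Sc}.

\begin{lemma}\label{lem:jet}
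Let $\gamma=\diag(\gamma_1,\gamma_2)\in U(2)$ with $\gamma_1,\gamma_2\ne1$,
let $k\ge1$, and suppose that near $0$ the metric is
\[
\bigl(1+y_1|z_1|^2+\dots+y_k|z_1|^{2k}\bigr)|dz_1|^2+|dz_2|^2 .
\]
Then, up to terms depending only on $\gamma$ and $y_1,\dots,y_{k-1}$,
\[
\bigl(b^0_k(\gamma),\,b^1_k(\gamma)\bigr)
=-\frac{k\cdot k!\,4^k}{\sigma_1^{k+1}\sigma_2}\;y_k\,(1,\;4-\sigma_2).
\]
\end{lemma}

\begin{proof}
By (F2), $b^q_k(\gamma)$ is a constant multiple of $y_k$ plus a polynomial in
$y_1,\dots,y_{k-1}$. So we may put $y_1=\dots=y_{k-1}=0$ and differentiate at
$y_k=0$.

Realize each factor of the metric near both poles of a $2$-sphere that is
symmetric under rotations and under reflection in the equator. Let $\beta(t)$
be the contribution of one pole of the first sphere to
$\tr(\gamma_1^*e^{-t\Delta_0})$. The operators $d$ and $*d$ identify the
$1$-forms with two copies of the functions of mean zero, so the contribution of
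one pole on $1$-forms is $2\beta-1$. For the flat second factor, the
corresponding contributions are $1/\sigma_2$ and $2/\sigma_2-1$. On the product
of the spheres we get
\[
B^0=\frac{\beta}{\sigma_2},\qquad
B^1=\frac{2\beta-1}{\sigma_2}+\beta\Bigl(\frac2{\sigma_2}-1\Bigr)
=\frac{(4-\sigma_2)\beta-1}{\sigma_2}.
\]

Write the metric of the first sphere as $(1+y_kF)g$, where $g$ is flat and
$F=|z_1|^{2k}$ near the poles. Its Laplacian on functions is
$(1+y_kF)^{-1}\Delta$, where $\Delta$ is that of $g$. By Duhamel's formula, the
derivative of the twisted heat trace at $y_k=0$ is
\[
t\,\tr(\gamma_1^*F\Delta e^{-t\Delta})
=-t\,\partial_t\tr(\gamma_1^*Fe^{-t\Delta}).
\]
Up to $O(t^\infty)$, each pole contributes to the last trace the integral
\[
\frac1{4\pi t}\int_\C|z|^{2k}e^{-\sigma_1|z|^2/4t}
=\frac{k!\,(4t)^k}{\sigma_1^{k+1}} .
\]
Heat expansions may be differentiated term by term in $t$ and in a smooth
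parameter \cite[Ch.~2]{BGV}. So the derivative of $\beta$ is
$-k\cdot k!\,(4t)^k\sigma_1^{-k-1}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Let $M=\C P^2(2,57,65)$ and $M'=\C P^2(3,26,95)$, and let $P,Q\in M$ be the
points of orders $2$ and $57$. Write $h_k=(h^0_k,h^1_k)\in\R^2$. It suffices to
find K\"ahler forms on $M$ and $M'$ with the same volume, the same $h^0_0$, and
the same $h_k$ for all $k\ge1$. Indeed, $p$ and $s$ agree, so the remaining
coefficients then agree by \eqref{eq:first}, \eqref{eq:second} and the
relations $h^0_{-1}>0$, $h^1_{-2}=4h^0_{-2}$ and $h^1_{-1}=-2h^0_{-1}$.

Fix a smooth radial function $\xi$ on $\C^2$, supported in the unit ball and
equal to $1$ near $0$. For $k\ge1$ put
\[
\theta_{k,\epsilon}=\frac{i}{2(k+1)^2}\,
\partial\bar\partial\bigl(\xi(z/\epsilon)\,|z_1|^{2k+2}\bigr).
\]
This form is exact and invariant under diagonal unitary maps. Near $0$ it adds
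$|z_1|^{2k}|dz_1|^2$ to the metric, and its derivatives of order $m$ are
$O(\epsilon^{2k-m})$.

\smallskip
\emph{Step 1: flat neighborhoods.} Near any point, a K\"ahler form can be
written as $\frac i2\partial\bar\partial(|z|^2+\psi)$ in coordinates where the
isotropy group is diagonal, with $\psi$ invariant and $\psi=O(|z|^3)$.
Replacing $\psi$ by $(1-\xi(z/\epsilon))\psi$ changes the form by
$O(\epsilon)$, preserves its class, and makes it flat near the point. We may
therefore start with K\"ahler forms $\omega_-$ on $M$ and $\omega'$ on $M'$ of
equal volume, each flat near some regular point, with $\omega_-$ also flat near
$P$ and $Q$.

\smallskip
\emph{Step 2: the constant term.} By \eqref{eq:u2} and \eqref{eq:top},
$h^0_0$ equals $\frac1{960\pi^2}\int\tau^2\mu$ plus a number depending only on
the weights. Fix a small $y>0$ and add $y\epsilon^{-2}\theta_{1,\epsilon}$ in a
flat ball of regular points. The result is K\"ahler, with $\tau\ne0$ at the
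center. Since $\int\tau^2\mu$ is scale invariant in dimension four, $h^0_0$
grows by a positive amount independent of $\epsilon$. Using many disjoint balls
makes $h^0_0$ as large as we please. We do this first to $\omega'$, and then to
$\omega_-$ to obtain a new form $\omega_+$, so that
\begin{equation}\label{eq:bracket}
h^0_0(\omega_-)+1<h^0_0(\omega')<h^0_0(\omega_+)-1 .
\end{equation}
The forms $\omega_\pm$ are cohomologous and agree near $P$ and $Q$.

\smallskip
\emph{Step 3: one higher term at a time.} Consider sequences
$x=(x_0,x_1,\dots)$ with $x_0\in[0,1]$ and $x_k=(y_k,y'_k)\in\R^2$ for
$k\geq1$. Define
\[
\omega_0(x)=(1-x_0)\omega_-+x_0\omega_+,\qquad
\omega_k(x)=\omega_{k-1}(x)+y_k\theta^P_{k,\epsilon_k}
+y'_k\theta^Q_{k,\epsilon_k},
\]
where the superscript indicates the flat chart in which the form is placed. We
compare $h_j(\omega_k)$ with $h_j(\omega_{k-1})$ for $0\le j\le k$.

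By (F2), the singular part of $h_j$ is unchanged for $j<k$. By
Lemma~\ref{lem:jet}, the singular part of $h_k$ changes by $L_kx_k$, where
$L_k$ is a $2\times2$ matrix depending only on $k$. At $P$ we have
$\sigma_2=4$, so the first column of $L_k$ has a nonzero first entry and a zero
second entry. At $Q$ the order is odd, so $\sigma_2<4$ for every $\gamma$, and
the second column has a negative second entry. Thus $L_k$ is invertible.

The integral part of $h_j$ changes by $O(\epsilon_k)$, uniformly for
$(x_0,\dots,x_k)$ in a compact set on which $\omega_{k-1}$ is K\"ahler. To see
this, use (F1), and integrate by parts once in the monomials containing a
derivative of order $2k+4$. No boundary terms appear in the difference, since
the perturbation has compact support. Every monomial now has factors of orders
$m_i\le2k+3$ with $\sum m_i\le2k+4$. For either metric it is $O(\epsilon_k^{-d})$,
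where $d=\sum_i\max(m_i-2k,0)$. If at most one $m_i$ exceeds $2k$, then
$d\le3$. Otherwise $d\le(2k+4)-4k\le2$. The two metrics differ only on a set of
volume $O(\epsilon_k^4)$, which proves the claim.

\smallskip
\emph{Step 4: all terms at once.} We choose closed discs $D_k\subset\R^2$ and
radii $\epsilon_k$ inductively, and restrict $x_k$ to $D_k$. Given the earlier
choices, let $C_k$ be a bound for $|h_k(\omega_{k-1}(x))-h_k(\omega')|$ on the
compact set $[0,1]\times D_1\times\dots\times D_{k-1}$. Choose $D_k$ so that
$L_kD_k$ contains the disc of radius $C_k+1$ about $0$. By Step 3 we can then
choose $\epsilon_k$ so small that, for all admissible $x$, each of the
following is at most $2^{-k-1}$:
\begin{gather*}
\|\omega_k-\omega_{k-1}\|_{C^k},\qquad
|h_j(\omega_k)-h_j(\omega_{k-1})|\quad(0\le j<k),\\
|h_k(\omega_k)-h_k(\omega_{k-1})-L_kx_k| .
\end{gather*}
The $C^k$ norm is taken in the flat charts at $P$ and $Q$, and is normalized to
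dominate the pointwise operator norm.

The first bound shows that all $\omega_k(x)$ are K\"ahler and that they
converge in $C^\infty$, uniformly in $x$, to a K\"ahler form $\omega(x)$ with
the volume of $\omega'$. This form depends continuously on $x$ in the compact
convex set $K=[0,1]\times\prod_kD_k$, with the product topology. By (F1) and
(F2), so do its heat invariants. Put
\[
r_0(x)=h^0_0(\omega(x))-h^0_0(\omega'),\qquad
r_k(x)=h_k(\omega(x))-h_k(\omega')-L_kx_k\quad(k\ge1).
\]
Summing the other bounds gives $|r_k|\le C_k+1$ for $k\ge1$. Together with
\eqref{eq:bracket}, it also gives $r_0<0$ when $x_0=0$ and $r_0>0$ when
$x_0=1$.

Define a continuous map $\Phi:K\to K$ by letting $\Phi(x)_0$ be the point of
$[0,1]$ nearest to $x_0-r_0(x)$, and $\Phi(x)_k=-L_k^{-1}r_k(x)$ for $k\ge1$.
By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $x$. The signs of
$r_0$ exclude $x_0=0$ and $x_0=1$, so $r_0(x)=0$. For $k\ge1$, the equation
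$L_kx_k+r_k(x)=0$ says that $h_k(\omega(x))=h_k(\omega')$. The forms
$\omega(x)$ and $\omega'$ are therefore as required. \qed

\begin{remark}
Forms of higher degree do not help. On both planes, Hodge duality and the
McKean--Singer formula give $Z_4=Z_0$, $Z_3=Z_1$ and $Z_2=3+2Z_1-2Z_0$. A proof
of $(*)$ for all weights must therefore use spectral information that is not
contained in the short-time heat expansions.
\end{remark}

\end{document}
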